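\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vv}{\vec{v}}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Active Self-Assembly in Polylogarithmic Time\\ When Larger Objects Move More Slowly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the nubot model of active self-assembly, shapes of diameter $n$ can be grown in time polylogarithmic in $n$. The model lets one motor move an arbitrarily large object as quickly as a single monomer, and it has been open whether the speedup survives when larger objects move more slowly. We study the model in which a step that moves $m$ monomers has rate $1/m$, so that every motor has bounded power. Under these rates every stable system, a class that includes the original constructions, needs expected time $\Omega(n/\log n)$ to reach diameter $n$.

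Our main result is that polylogarithmic time is still possible. A single finite rule set builds the $n\times n$ square, and every connected shape or pattern in it with efficiently computable pixels, in polylogarithmic expected time, with or without agitation. It does so by growing engines in which many loose parts take turns at pushing one thin load. No stronger power law permits such speed: when the rate is $m^{-\alpha}$ with $1<\alpha\le 2$, the optimal time is $n^{\alpha-1}$ up to polylogarithmic factors. We also show that Brownian motion alone, at physical diffusion rates, needs time $\Omega(n/\log n)$.
\end{abstract}

\section{Introduction}

The molecular motors of a living cell are slow and weak. Tissues nevertheless change shape quickly, because very many motors act on the same load. In muscle, for example, myosin heads attach, push and let go independently of one another~\cite{huxley}. An account of fast growth at the molecular scale has to explain how the growth is powered as well as how it is coordinated.

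Molecular programming aims to reproduce such behavior in synthetic systems, and theory can indicate which mechanisms are worth building. Passive tile assembly, where monomers attach to the boundary of a static crystal, needs time $\Omega(n)$ to reach diameter $n$~\cite{adleman,chendoty}. Woods, Chen, Goodfriend, Dabby, Winfree and Yin~\cite{nubots} introduced the \emph{nubot} model, in which monomers can also push and pull each other. They showed that it builds lines, squares and efficiently computable shapes and patterns in time polylogarithmic in $n$.

In that model every movement has rate 1, whatever is being moved. The exponential speedup might therefore be an artifact of giving motors unlimited power. Woods et al.\ ask what can be built once mechanical limits are imposed. Chen, Doty, Holden, Thachuk, Woods and Yang~\cite{agitation} pose a specific version of the problem: keep rigid-body motion, but make bigger objects move more slowly. We solve this problem, up to polylogarithmic factors, for drag proportional to mass and for all stronger power laws.

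Suppose that a step moving $m$ monomers has rate $1/m$. Each motor then displaces one monomer by one step per unit time, in expectation. The average monomer has bounded speed, and so does a rigid body driven by its own motors. This suggests that drag destroys the speedup, and for existing methods it does. The constructions of~\cite{nubots} are designed to be \emph{stable}, meaning that they have no loose parts. We prove that every stable system needs expected time $\Omega(n/\log n)$ to reach diameter $n$ (Theorem~\ref{thm:stable}).

Our main result, Theorem~\ref{thm:main}, shows that loose parts restore polylogarithmic time. Consider a connected, colored shape inside an $n\times n$ square, whose pixels are computed by a program $p$ in time $t$. One fixed rule set, given $n$, $t$ and $p$ as a seed, builds the shape without error in expected time $(|p|+t+\log n)^{O(1)}$.

Two ideas are involved. First, the motors in an $n\times n$ block have enough power to move one line of length $n$ through distance $n$ in unit time, or $k$ such lines through distance $n/k$. An empty region can be filled at this cost by repeatedly copying lines and sliding the copies into the gaps between them. Second, the power can actually be delivered to the lines. We build an engine in which a bar rattles between two banks of long, independently driven fingers. Each step of the bar moves only one finger, but a sizable fraction of the fingers are ready to supply that step, so their rates add.

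If the rate is $m^{-\alpha}$ with $1<\alpha\le2$, the same rules are slower by a factor of $n^{\alpha-1}$. Theorem~\ref{thm:speed} shows that this is unavoidable. Thus $\alpha=1$ is the largest exponent at which polylogarithmic assembly is possible. Table~\ref{tab} collects the bounds. Our construction does not cover $0<\alpha<1$, for a reason explained in Section~\ref{sec:discussion}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Rate of moving $m$ monomers & Lower bound & Upper bound\\
\hline
$1/m$, stable systems & $\Omega(n/\log n)$ & \\
$1/m$ & & $\log^{O(1)}n$\\
$m^{-\alpha}$, $1<\alpha<2$ & $\Omega(n^{\alpha-1})$ & $n^{\alpha-1}\log^{O(1)}n$\\
$m^{-2}$ & $\Omega(n/\log n)$ & $n\log^{O(1)}n$\\
$m^{-\alpha}$, $\alpha>2$ & $\Omega(n)$ & \\
Brownian motion only & $\Omega(n/\log n)$ & \\
\hline
\end{tabular}
\caption{Expected time to build a shape of diameter $\Theta(n)$. The upper bounds are for shapes with $|p|+t=\log^{O(1)}n$. The lower bounds hold for all shapes and any number of states, when boundedly many rules share a left-hand side.}
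\label{tab}
\end{table}

Section~\ref{sec:model} defines the model and Section~\ref{sec:examples} gives two examples. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:cells} sets up local control and synchronization, and Section~\ref{sec:engine} describes and analyzes the engine. Sections~\ref{sec:square} and~\ref{sec:shapes} use it to build squares and then general shapes and patterns. Section~\ref{sec:discussion} lists open problems.

\subsection{Related work}

Chen, Xin and Woods~\cite{parallel} showed that nubots solve every problem in NC in polylogarithmic time. Chen et al.~\cite{agitation} used agitation, with no movement rules, to build squares in time $O(\log^2n)$ and lines in time $O(n^{1/3}\log n)$. Insertion systems~\cite{dabby,hescott} and Turning Machines~\cite{turning} also achieve polylogarithmic times. In all of this work the rate of a step is independent of the amount of material moved. Recent models of programmable matter likewise allow one operation to move a linear number of modules~\cite{almalki,kumar}. Chen and Doty~\cite{chendoty} raise a similar concern about hierarchical tile assembly, noting that their sublinear-time construction may depend on large assemblies diffusing as fast as small ones.

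Mechanical limits have been studied for reconfigurable robots, where the number of modules is fixed. Reconfiguring $N$ crystalline robots takes $O(\log N)$ parallel moves with unlimited strength~\cite{aloupis08} and $\Theta(N)$ with constant strength and velocity~\cite{aloupis11}. Reif and Slee~\cite{reif} obtain $\Theta(\sqrt N)$ with bounded force. Nubots can create monomers in place, so only a thin scaffold has to be transported.

We borrow several ideas. Our barrier uses the sliding synchronization row of~\cite{nubots}, in a form close to that of~\cite{agitation}. Speeding up a step by offering many ways to take it is the ``binding parallelism'' of~\cite{chendoty}, and our lower bounds extend the kind of growth estimate used there for seeded tile assembly. The engine is reminiscent of the muscle cross-bridge cycle and of ultrasonic motors.

\section{The nubot model with drag}\label{sec:model}

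We follow~\cite{nubots} and change only the rates.

\subsection{Rules and agitation}

Monomers occupy distinct points of the triangular grid $\mathbb Z^2$. The six \emph{directions} are $\pm\vx,\pm\vy,\pm\vw$, where $\vw=\vy-\vx$, and distance means distance in this grid. We call $\vx$ horizontal and $\vy$ vertical, and we call $[0,n)^2$ a square. Each monomer has one of finitely many states. Two neighboring monomers share a rigid bond, a flexible bond or no bond. A \emph{body} is a connected component of the graph of rigid bonds.

A rule acts on two neighboring grid points, at least one of them occupied. Its left-hand side specifies their contents, bond and relative position. A \emph{local rule} can change states and the bond, and can create or delete monomers. A \emph{movement rule} acts on two monomers. It moves one of them, the \emph{arm}, by one step to another neighbor of the other, the \emph{base}, and may also change their states and bond. Either monomer can serve as the arm, and the two choices give the same new relative position. An \emph{agitation step} moves any one monomer in any one direction.

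A moving monomer takes others with it. For a direction $\vv$, let $G_{\vv}$ be the digraph on the monomers with an arc $X\to Y$ if $Y$ is at $X+\vv$, or if translating $X$ alone by $\vv$ would break a bond to $Y$. Any relative motion breaks a rigid bond. A flexible bond is broken if its ends cease to be neighbors. Agitating $A$ in direction $\vv$ translates the set of monomers reachable from $A$ in $G_{\vv}$. A movement rule with arm $A$ and base $B$ does the same with the bond $AB$ ignored, and is \emph{blocked} if that set contains $B$. This is the description in~\cite[Section 4.2]{nubots}.

An \emph{event} is an agitation step or an unblocked rule application, including the choice of arm. If it moves something, we call $A$ its \emph{initiator} and the translated set $M$ its \emph{load}. A load is connected in the grid, so $|M|\ge 1+\diam M$.

\subsection{Stability}

A configuration is \emph{stable} if every agitation step translates all of it. Equivalently, each $G_{\vv}$ is strongly connected.

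\subsection{System evolution}

\begin{definition}\label{def:rates}
A system has \emph{drag exponent} $\alpha$ if it evolves as a continuous time Markov process with the following rates. An application of a local rule has rate 1. An application of a movement rule with load $M$ has rate $|M|^{-\alpha}$. An agitation step with load $M$ has some rate between $0$ and $|M|^{-\alpha}$.
\end{definition}

The agitation rates may depend arbitrarily on the configuration, and our results hold for every choice. The model of~\cite{nubots} has $\alpha=0$ and full agitation.

The \emph{branching number} $\beta$ of a rule set is the largest number of rules with the same left-hand side. Each monomer is the initiator or the creator in $O(\beta)$ of the available events. Lower bounds must depend on $\beta$, since near-duplicates of a rule multiply its rate.

A system \emph{uniquely produces} a configuration $C$, consisting of one body to which no rule applies, if a translate of $C$ can be reached from every reachable configuration. Our time bounds hold from every reachable configuration, so they imply unique production.

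\begin{lemma}\label{lem:max}
Suppose that there are $N\ge2$ tasks, each of which stays finished once it is finished. Suppose also that, from every configuration that can occur, each task finishes in expected time at most $T$. Then all of them finish in expected time $O(T\log N)$.
\end{lemma}
\begin{proof}
By Markov's inequality and the Markov property, a given task is unfinished at time $2kT$ with probability at most $2^{-k}$. Take a union bound and sum over $k$.
\end{proof}

\section{Examples}\label{sec:examples}

Let $\alpha=1$, and consider a line of length $m$ that can lengthen by an insertion at any position. An insertion at distance $i$ from the nearer end must move at least $i$ monomers. The total rate of insertion is therefore $O(\log m)$, compared with $\Theta(m)$ when there is no drag. Motors arranged in series gain almost nothing from their number.

Motors can instead be arranged in parallel. Let $\vu$ and $\vu'$ be directions $60^\circ$ apart. A \emph{joint along} $\vu$ is a flexible bond between monomers $A$ and $B$ such that $B-\vu$, $B$ and $B+\vu$ belong to one body and
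\[
A-B\in\{\vu'-\vu,\ \vu'\}.
\]
The three monomers are the \emph{seat} of the joint. The two values of $A-B$ are its \emph{back} and \emph{front} positions, and they differ by $\vu$.

No event can take a joint out of these two positions. Indeed, an event changes $A-B$ by at most one step and keeps $A$ adjacent to $B$, and the only other candidates for the position of $A$ are the occupied points $B\pm\vu$. So a joint confines the body of $A$ to two positions relative to the seat, even under agitation.

A \emph{motor} is a movement rule that acts on a joint and takes it from one position to the other. A \emph{forward} motor takes it from back to front. If a body of $m$ monomers is held by $\ell$ parallel joints with forward motors, and nothing is in its way, then it advances at rate at least $\ell m^{-\alpha}$. Each motor can also act with $B$ as its arm, moving the body that carries the seats. We must allow for this \emph{recoil}.

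\section{Speed limits}\label{sec:lower}

\begin{theorem}\label{thm:speed}
Consider a system with drag exponent $\alpha>1$ and branching number $\beta$, whose initial configuration has diameter at most $n/4$. The expected time to reach diameter $n$ is $\Omega(n^{\alpha-1}/\beta)$ if $\alpha<2$, is $\Omega(n/(\beta\log n))$ if $\alpha=2$, and is $\Omega(n/\beta)$ if $\alpha>2$. The same bounds hold if events with load $M$ are only assumed to have rate at most $(1+\diam M)^{-\alpha}$.
\end{theorem}
\begin{proof}
Put the origin at a monomer of the initial configuration, and let $\|X\|$ be the distance of $X$ from the origin. Let $\sigma$ be the first time that some monomer has $\|X\|\ge n/2$. The diameter is less than $n$ before time $\sigma$.

An event that moves $X$, and whose initiator is at distance $r$ from $X$, has a load of diameter at least $r$. There are $O(\beta(r+1))$ such events. So before time $\sigma$ each monomer is moved at total rate $O(\beta V)$, where
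\[
V=\sum_{r=1}^{n}r^{1-\alpha}.
\]

Let $\Phi=\sum_X e^{\|X\|}$. Moving $X$ multiplies its term by at most $e$. Each monomer creates neighbors at rate $O(\beta)$, and the term of a new neighbor is at most $e$ times its own. Deletions decrease $\Phi$. Hence the drift of $\Phi$ is at most $c\beta V\Phi$ for a constant $c$, and $\E\,\Phi(\min(t,\sigma))\le e^{c\beta Vt}\Phi(0)$. Since $\Phi(0)\le n^2e^{n/4}$ and $\Phi(\sigma)\ge e^{n/2}$,
\[
\Pr[\sigma\le t]\le n^2\exp(c\beta Vt-n/4).
\]
This tends to $0$ for $t=n/(8c\beta V)$. In the three cases $V$ is $\Theta(n^{2-\alpha})$, $\Theta(\log n)$ and $\Theta(1)$.
\end{proof}

A cluster $M$ in Brownian motion has a diffusion coefficient of order $1/|M|$ if it is free-draining, or $1/(1+\diam M)$ under the Stokes--Einstein law. This total rate is shared among its $|M|$ monomers, so in either case a single agitation step has rate $O((1+\diam M)^{-2})$.

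\begin{corollary}
A system with no movement rules and with agitation rates $O((1+\diam M)^{-2})$ needs expected time $\Omega(n/(\beta\log n))$ to grow from diameter at most $n/4$ to diameter $n$.
\end{corollary}

In particular, no rule set of bounded branching number achieves the running times of~\cite{agitation} by agitation at Brownian rates. For $\alpha=1$ the argument above gives nothing, but stability is then an obstacle.

\begin{theorem}\label{thm:stable}
Consider a system with drag exponent $1$ and branching number $\beta$, whose initial configuration has diameter at most $n/2$. If all its reachable configurations of diameter less than $n$ are stable, then the expected time to reach diameter $n$ is $\Omega(n/(\beta\log n))$.
\end{theorem}
\begin{proof}
Take a stable configuration of diameter less than $n$. It has at most $3n^2$ monomers, and agitation changes none of their distances.

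Fix monomers $X,Y$ and a direction $\vv$. Choose a simple path $X=Z_1\to\dots\to Z_k=Y$ in $G_{\vv}$. Consider a movement in direction $\vv$ whose load $M$ contains $X$ but not $Y$. The only arc of $G_{\vv}$ that can leave $M$ goes from the arm to the base. So this arc is $Z_i\to Z_{i+1}$ for some $i$. The path cannot leave $M$ earlier, so $Z_1,\dots,Z_i\in M$ and the movement has rate at most $1/i$. There are $O(\beta)$ such movements for each $i$. Summing over $i$ and $\vv$, and exchanging $X$ and $Y$, we find that $\dist(X,Y)$ changes at rate $O(\beta\log n)$. Each change is by one.

Let $\Psi=\sum_{X,Y}e^{\dist(X,Y)}$, summed over all ordered pairs. A monomer created by $X$ adds $O(\sum_Ye^{\dist(X,Y)})$ to $\Psi$. So the drift of $\Psi$ is at most $c\beta\Psi\log n$. As before, diameter $n$ is reached by time $t$ with probability at most $9n^4\exp(c\beta t\log n-n/2)$, which proves the claim.
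\end{proof}

\section{Cells and synchronization}\label{sec:cells}

Sections~\ref{sec:cells}--\ref{sec:shapes} describe one rule set. Its input consists of $n$, a program $p$ and a time bound $t$. Let $K$ be a multiple of 4 that is a sufficiently large polynomial in $|p|+t+\log n$. In particular $K$ exceeds any absolute constant that we need. Throughout, $1\le\alpha\le2$ and all implied constants are absolute.

\subsection{Cells}

Divide the grid into $K\times K$ \emph{sites}, addressed by pairs of integers. A \emph{cell} is a site filled with monomers, with rigid bonds between all neighbors. It stores the input, its address and a stage counter on a Turing machine tape, in the interior of its lower left $K/4\times K/4$ corner.

One monomer of the cell carries a \emph{head}, a state that is passed along rigid bonds. The head simulates a Turing machine on the tape, as in~\cite[Section 3]{nubots}. It can also walk away from the tape, leaving marks by which to find its way, and change a state or a bond, create a monomer or delete one. It works only in its own site and in empty adjacent sites assigned to it. Thus $O(1)$ states let a cell carry out any efficiently computable list of $K^{O(1)}$ edits in $K^{O(1)}$ consecutive local steps. The head keeps itself attached to its tape while doing so.

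Two bonded cells \emph{meet} as follows. Each marks a monomer on their common boundary, and a rule acting on the marked pair informs both cells at once. A new bond between cells is formed in the same way, by a rule that requires both ends to be marked.

A cell \emph{erases} itself by marking a spanning tree of its bonds and then deleting leaves, so that its remains are always connected to its head. Such cells may come adrift, and we call them \emph{debris}. Nothing can stop debris from erasing itself, and it exposes no marks to other cells. It can delay a movement. It can also occupy a point where a head wants to create a monomer, in which case the head waits. It cannot enable a motion that a joint or a solid wall forbids. Debris therefore has no effect on correctness, and in the time analysis we wait for it to disappear.

\subsection{Stages}

The construction is a fixed sequence of \emph{stages}. Each has a \emph{layout}, which is the set of cells that it is meant to leave in place. Two cells of the layout are \emph{linked} if they share a side and are bonded along it. A \emph{run} is a maximal horizontal or vertical path of links. Each layout will fit in a square of $O(L)\times O(L)$ sites, where $L$ is the current scale and $\log L\le K$. It will also have the following property.
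\begin{itemize}
\item[$(\ast)$] Any two cells are joined by a path of links made of at most 13 straight segments.
\end{itemize}
Each cell computes its role, and its links, from its address and the stage number.

There are three kinds of \emph{local stage}. In a \emph{growth} stage, each new site shares a side with an existing cell, which builds a copy of itself there with the new address. New cells bond to all their neighbors. In a \emph{deletion} stage, the cells outside the new layout erase themselves. In an \emph{editing} stage, cells make specified edits. The only other kind of stage is the running of engines in Section~\ref{sec:engine}.

Once a cell of the layout has done its work and formed its links, it enters a \emph{barrier}. It begins the next stage on leaving the barrier.

\subsection{Synchronization}

\begin{lemma}\label{lem:barrier}
There is a barrier, using $O(1)$ states, with these properties.
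\begin{enumerate}
\item[(a)] No cell leaves before all cells of the layout have entered.
\item[(b)] The only parts that it loosens are thin rows, called nerves, which are enclosed within runs. Apart from its part of a nerve, each cell stays within one body. The barrier never disconnects linked cells, and it restores each cell before that cell leaves.
\item[(c)] Once all cells have entered, all leave within expected time $L^{\alpha-1}K^{O(1)}$.
\end{enumerate}
This remains true if cells that have left are altered, detached or erased.
\end{lemma}
\begin{proof}
\emph{Description.} There are 26 phases, alternately horizontal and vertical. We describe a horizontal phase in a run of $\ell\ge2$ cells. Vertical phases are obtained by exchanging the axes, and a run of one cell does nothing.

The \emph{nerve} is the part of the middle row of the run that starts a quarter of the way into the first cell and ends three quarters of the way into the last. Each cell does the following.
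\begin{enumerate}
\item It meets its neighbors in the run.
\item It cuts all bonds between its part of the nerve and monomers outside the nerve, except one at the center of the cell. This is a bond $AB$ with $A$ in the nerve and $A-B=\vw$. The last cell also deletes the monomer just beyond the right end of the nerve.
\item It makes $AB$ flexible, so that it is a joint along $\vx$, and waits for it to become rigid again. Two rules can do this. One is a forward motor that makes the bond rigid as it moves. The other is a local rule that makes the bond rigid if it is in the front position.
\item It restores all bonds inside the cell, and the first cell refills the point that the nerve has vacated. It then meets its neighbors in the run and restores the bonds to them.
\end{enumerate}

\emph{Correctness.} The nerve cannot move relative to the run until every cell has made its joint flexible. So no cell finishes the phase until all cells of the run have started it. The first joint to become rigid fixes the nerve in the front position, and the others then become rigid by the local rule. The segments of a path as in $(\ast)$ can be assigned to an increasing sequence of phases, which proves (a).

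Call a cell \emph{open} from the start of step 2 until its internal bonds are restored. Consider a maximal sequence of open cells in the run. Their upper halves are bonded to each other, and so are their lower halves. At each end of the sequence there is either an end cell of the run, whose halves are joined around the end of the nerve, or a cell that is not open. In the second case, the meetings in steps 1 and 4 force that cell to be in the same phase, so it is intact. Either way the halves are rigidly joined, by cells that are still in the barrier. This proves (b). A cell finishes all its meetings before it leaves, so its later actions cannot obstruct the remaining cells.

\emph{Time analysis.} Suppose that all joints of the run are flexible. In the back position there are $\ell$ motors whose load is the nerve, which has at most $\ell K$ monomers. In the front position there are $\ell$ applicable local rules. So whatever agitation and recoil may do, some joint becomes rigid at rate at least $\ell(\ell K)^{-\alpha}=\Omega(L^{1-\alpha}K^{-2})$. Everything else consists of $K^{O(1)}$ local steps per cell. Apply Lemma~\ref{lem:max} to each step of each phase.
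\end{proof}

A stage is \emph{complete} when all its cells have left its barrier and its debris is gone. The work in a local stage consists of $O(1)$ batches of $K^{O(1)}$ steps per cell, separated by meetings. By Lemmas~\ref{lem:max} and~\ref{lem:barrier}, a local stage is complete within expected time $L^{\alpha-1}K^{O(1)}$ of the previous stage.

\section{The engine}\label{sec:engine}

An engine slides a thin group of cells through a long distance. Let $L\ge K^{45}$ and $h=\lfloor L/K\rfloor$. An engine has a \emph{stroke} $d\ge K^{43}$ and a \emph{post height} $a\ge1$. In site coordinates local to the engine, it has the following parts (Figure~\ref{fig:engine}).
\begin{itemize}
\item The \emph{ram} consists of the \emph{bar} $\{(i,0):0\le i\le 2d+1\}$ and the \emph{post} $\{(0,j):1\le j\le a\}$.
\item The \emph{track} is the set of sites that the ram covers as it slides $d$ sites to the right.
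\item In each column $i=d+2,d+4,\dots$ with $i\le2d$, rows $-h$ to $-1$ form a \emph{lower lane} and rows $1$ to $h$ form an \emph{upper lane}. There are $f=\lfloor d/2\rfloor$ lanes on each side.
\end{itemize}
Several engines may run at once. The \emph{frame} consists of the cells that lie in no track or lane. We require that it is connected and separates the engines from each other. For each engine it must contain $(-1,0)$, and every site outside the lanes with $d+1\le i\le2d+1$ and $1\le|j|\le h+1$. The frame cell $(d+1,1)$ is the \emph{stop}.

\begin{figure}[h]
\centering
\begin{minipage}{0.45\linewidth}
\begin{verbatim}
#R..............#
#R..............#
#R....###########   row h+1
#R....#v#v#######
#R....Sv#v#######   row 1
#RRRRRRRRRR....##   row 0
#######^#^#######   row -1
#######^#^#######
#################   row -h-1
\end{verbatim}
\end{minipage}
\caption{An engine, drawn with $d=4$ and $h=2$. Each character is a site. \texttt{R} is the ram, \texttt{\#} is the frame, \texttt{S} is the stop, and dots are empty. The arrows mark the lanes.}
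\label{fig:engine}
\end{figure}

\begin{lemma}\label{lem:engine}
Suppose that each ram has between $L/8$ and $4L$ cells, that the frame has $\Omega(L^2)$ cells, and that the layouts in the stages below satisfy $(\ast)$. Then in expected time $L^{\alpha-1}K^{O(1)}$ every ram is moved exactly $d$ sites to the right, where $d$ is its stroke, and is bonded in place. The lanes and the rest of the tracks are left empty, and the frame is unchanged.
\end{lemma}

We prove the lemma in the next three subsections.

\subsection{Description}

\emph{Clearing.} A deletion stage removes the cells in the lanes and tracks, other than the rams.

\emph{Building.} In an editing stage, each frame cell directly below the track deletes its top row of monomers. Measure heights in monomers, with the bottom row of the bar at height $0$. The bar, which is $K$ rows high, now lies in a \emph{channel} that occupies heights $-1$ to $K-1$.

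In the same stage a \emph{finger} is built in each lane. It has a vertical spine, one monomer thick, that runs along the middle of the lane and stops a few points short of each end. In each site of the lane, a horizontal stalk leads left from the spine to the monomer $A$ of a joint. A second horizontal stalk leads left from the center $B$ of its seat to the adjacent frame cell. That cell builds this piece of the finger, and the pieces bond end to end. The joints are along $\vy$ in lower lanes and along $-\vw$ in upper lanes, with $A-B=\vx$ in the front position. The finger is \emph{retracted} in the back position and \emph{extended} in the front position. Its $h$ joints have motors in both directions.

A lower finger ends at a monomer $B^*$, which has height $-4$ when the finger is retracted. We add the monomers $B^*\pm\vw$ to the finger, forming the seat of a joint along $\vw$. This joint holds a \emph{pawl}, a body of two monomers $A^*$ and $A^*+\vy$. The pawl is \emph{in} when $A^*=B^*+\vx$ and \emph{out} when $A^*=B^*+\vy$. Its joint has a forward motor, which moves it out. The seat and pawl at the tip of an upper finger are the mirror image of these in the midline of the channel. This reflection fixes $\vx$ and exchanges $\vy$ with $-\vw$.

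All joint bonds are initially rigid, with fingers retracted and pawls in. Finally, we mark a monomer on the right side of the cell $(0,1)$, and the monomer at the same height on the left side of the stop. The \emph{latch rule} bonds these two rigidly when they are horizontal neighbors.

\emph{Running.} Each cell makes the joints that it built flexible, starting with the pawl if it built one. The cells of the ram cut their bonds to the frame and update their addresses. The stop and the ram cell $(0,1)$ wait for the latch rule to apply, and then bond along their common side. This is the only link between ram and frame in the layout of this stage, and these two cells enter the barrier only after forming it. So no cell leaves the barrier until every ram has latched.

\emph{Tidying.} Three editing stages follow. The first makes every joint bond rigid, in whichever position it is found. In the second, each cell erases the piece that it built, following its bonds. The third restores the deleted rows and bonds all neighboring monomers.

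\subsection{Correctness}

The joints confine the fingers and pawls. Let $(\xi,\zeta)$ be the displacement of the ram relative to the frame, in monomers, and let $D=dK$. We claim that always
\[
0\le\xi\le D,\qquad \zeta\in\{-1,0\}.
\]
An event changes the displacement by at most one step. At $\xi=-1$ the bar would overlap the cell $(-1,0)$, and at $\xi=D+1$ the post would overlap the stop. The bar always covers columns $d+1$ to $2d+1$, so at $\zeta=1$ or $\zeta=-2$ it would overlap the frame in column $d+1$. This proves the claim. None of the permitted positions overlaps the frame. The latch rule applies exactly when $(\xi,\zeta)=(D,0)$, so the ram can be fixed only at its intended destination.

The top of a lower pawl has height $-3$, plus one if the finger is extended, plus one if the pawl is out. The finger itself never rises above height $-2$. So a lower finger or pawl enters the channel only when the finger is extended and the pawl is out. A single monomer of the pawl then lies in the bottom row of the channel. The mirror statement holds for upper fingers.

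Call a finger \emph{armed} if it is retracted and its pawl is out. There are two kinds of \emph{forward step}.
\begin{itemize}
\item If $\zeta=-1$, extending an armed lower finger pushes the ram by $\vy$. Any upper pawls in the channel are pushed by $\vy$, which moves them in.
\item If $\zeta=0$ and $\xi<D$, extending an armed upper finger pushes the ram by $-\vw$. Any lower pawls in the channel are pushed by $-\vw$, which moves them in.
\end{itemize}
In both cases the load consists of one finger, the ram and some pawls. No other finger moves, which is the purpose of the pawls. A forward step increases $2\xi+\zeta$ by one, and does not affect any other retracted finger or its pawl.

The remaining stages are local, and each piece is rigidly attached while it is built or erased. It remains to bound the time until the rams latch.

\subsection{Time analysis}

We start once the building stage is complete and all joints and rams have been released. Some nerves may be active, and we count each as part of the frame or ram that encloses it. Fix one engine and put
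\[
\Lambda=L^{1-\alpha}\le1,\qquad Q=K^6.
\]
Then $f\ge Q^7$. A finger has between $L/2$ and $3L$ monomers, and the ram has $\mu$ monomers with $L\le\mu\le4LK^2$.

A \emph{disturbance} is an event that moves the frame, or one that moves the ram and is initiated in the ram or in a pawl. This includes all recoil against the frame. Any other event that moves the ram is initiated in a finger and leaves the frame still. It must extend or retract that finger, and retraction does not push the ram. So it is a forward step.

We need four estimates, valid until the ram latches.
\begin{enumerate}
\item[(i)] \emph{Disturbances have total rate at most $Q\Lambda$.} There are $O(L^2K^2)$ events in the whole configuration, and those that move the frame have load $\Omega(L^2K^2)$. Their total rate is $O((L^2K^2)^{1-\alpha})=O(\Lambda)$. The other disturbances number $O(\mu)$ and have load $\Omega(\mu)$, so their total rate is $O(\mu^{1-\alpha})=O(\Lambda)$.
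\item[(ii)] \emph{An extended finger retracts at rate at least $\Lambda/Q$. An armed finger that can make a forward step does so at rate at least $\Lambda/Q$.} In both cases there are $h$ motors with load at most $5LK^2$, and $h(5LK^2)^{-\alpha}\ge\Lambda/(50K^5)$.
\item[(iii)] \emph{Apart from disturbances, a retracted finger extends at rate at most $Q\Lambda$.} Such an event is initiated in the finger or its pawl. There are $O(L)$ of them, each with load at least $L/2$.
\item[(iv)] \emph{While a finger is retracted, its pawl moves out at rate at least $1/4$. Apart from disturbances, it moves in at rate at most $1$.} The pawl has two monomers and is clear of the channel. Its motor moves it out, and only its own agitation moves it in.
\end{enumerate}

These estimates let us generate the process from independent Poisson clocks, as follows. One clock, of rate $Q\Lambda$, rings at every disturbance. Each finger has four clocks $R,E,O,I$, of rates $\Lambda/Q$, $Q\Lambda$, $1/4$ and $1$. A ring of $R$ retracts the finger if it is extended. A ring of $O$ moves the pawl out if the finger is retracted and the pawl is in. Apart from disturbances, the finger extends only at rings of $E$, and the pawl of a retracted finger moves in only at rings of $I$. Rings are thinned, and further clocks are added, to give each event its exact rate.

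Let $\delta=1/(Q\Lambda)\ge1/Q$. For $s\ge\delta$, call a finger \emph{good at time $s$} if the following hold in the interval $(s-\delta,s]$:
\begin{itemize}
\item $E$ does not ring;
\item $R$ rings in the first half;
\item $O$ or $I$ rings in the second half, and the last such ring is of $O$.
\end{itemize}
If there is no disturbance in the interval, a good finger is armed at time $s$. Fingers are good independently, each with probability at least
\[
e^{-1}\cdot\frac1{4Q^2}\cdot\frac1{20Q}\ \ge\ Q^{-4}.
\]
Let $\mathcal G_s$ be the event that the disturbance clock is silent in $(s-\delta,s]$ and that each side has at least $fQ^{-4}/2$ good fingers at time $s$. The first condition has probability $e^{-1}$. Since $fQ^{-4}\ge Q^3$, Chebyshev's inequality gives $\Pr[\mathcal G_s]\ge1/3$. Moreover $\mathcal G_s$ is independent of the history up to time $s-\delta$.

Let $\tau$ be the first time that $(\xi,\zeta)=(D,0)$. If $\mathcal G_s$ holds and $\tau>s$, then by (ii) forward steps occur at time $s$ at rate at least
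\[
\nu=\frac{f\Lambda}{2Q^5}\ \ge\ 12Q\Lambda,
\]
whichever side the ram is waiting for. Also
\[
\Pr[\mathcal G_s\text{ and }\tau>s]\ \ge\ \tfrac13\Pr[\tau>s-\delta]-\Pr[s-\delta<\tau\le s].
\]
Fix $T>\delta$ and let $U=\min(\tau,T)$. Integrating over $s\in[\delta,T]$ shows that the expected number of forward steps up to time $U$ is at least $\nu(\E U/3-2\delta)$.

On the other hand, $2\xi+\zeta$ stays in $[-1,2D]$, and a disturbance lowers it by at most 2. By (i), the expected number of forward steps up to time $U$ is at most $2D+1+2Q\Lambda\,\E U$. Since $2Q\Lambda\le\nu/6$, comparing the two bounds gives
\[
\E U\le\frac{6(2D+1)}{\nu}+12\delta=O(KQ^5/\Lambda),
\]
where we used $D\le3fK$. Letting $T\to\infty$ gives the same bound on $\E\tau$, from any starting configuration of the engine.

At $(D,0)$ the latch rule has rate 1, and only a disturbance can move the ram away. Each visit therefore ends in latching with probability at least $1/(1+Q)$, and has expected length at most 1. So the ram latches in expected time $K^{O(1)}/\Lambda$. Lemma~\ref{lem:max} extends this to all the engines, and Lemma~\ref{lem:barrier} accounts for the barrier and the other stages. This proves Lemma~\ref{lem:engine}. \qed

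\medskip
Exchanging the two coordinates is a symmetry of the grid that maps sites to sites. We include the rules for both orientations, so engines can also move rams upward.

\section{Efficient growth of squares}\label{sec:square}

A \emph{block} is a rectangle of cells in which all neighboring monomers are rigidly bonded.

\begin{theorem}\label{thm:block}
Starting from one cell, a square block at least $n$ monomers wide can be grown in expected time $n^{\alpha-1}K^{O(1)}$, using $O(1)$ states and $O(n^2)+K^{O(1)}$ monomers.
\end{theorem}

The rest of the section proves this theorem.

\subsection{Construction overview}

We first build a $K^{45}\times K^{45}$ block by growth stages. We then enlarge the block by a constant factor at a time. The basic operation works at scale $L\ge K^{45}$, with $h=\lfloor L/K\rfloor$. It takes a $W\times H$ block with $L/2\le W,H\le3L/2$, and produces a block of size
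\begin{equation}\label{eq:step}
(W+\lfloor W/4\rfloor)\times(H-h-1).
\end{equation}
One engine pushes a single line of cells, the \emph{mast}, out of the block. Further engines then spread copies of the mast across the empty region beside it. Each round of spreading consumes a thin band of the block, which is later refilled along with the rest of the region.

\subsection{Extruding the mast}

Let the block occupy the sites $[0,W)\times[0,H)$. Use one engine with $d=\lfloor W/4\rfloor$ and $a=1$, whose local origin is $(W-2d-2,\,h+1)$. Its bar initially ends at the right side of the block. The frame is connected around the left end of the track.

After the engine has run, the bar protrudes by $d$ sites. Each empty site in $[0,W)\times[0,H)$ shares a side with a cell, so one growth stage refills them all. A deletion stage then removes rows $0$ to $h$. What remains is a $W\times(H-h-1)$ block whose bottom row extends $d$ sites to the right.

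\subsection{Spreading}

Exchange the axes and shift the origin. We now have a block of width $W'=H-h-1$ and height $W$. Its leftmost column, column $0$, extends upward to a total height of $W+\lfloor W/4\rfloor$. Call a column of that full height a \emph{line}.

Between rounds, the layout consists of a solid \emph{stock} $[0,W')\times[0,r]$ and lines in a set $C$ of columns. Initially $r=W-1$ and $C=\{0\}$. A \emph{gap} is an interval $[c,c+s]$ between consecutive members of $C\cup\{W'-1\}$. It is \emph{wide} if $s\ge K^{44}$.

In one round, each wide gap $[c,c+s]$ gets an engine with stroke $d=\lfloor s/4\rfloor$ and local origin $(c+1,\,r-h-1)$, whose post reaches the top of the lines. This is the arrangement in Figure~\ref{fig:engine}. The round has three parts.
\begin{enumerate}
\item A growth stage builds the part of each post above the stock, alongside the line in column $c$.
\item The engines run, as in Lemma~\ref{lem:engine}. Each post ends in column $c+1+d$. That column is solid below the channel, so it is now a line, and we add it to $C$.
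\item A deletion stage removes all cells above row $r-2h-2$ that are not in lines. We set $r\leftarrow r-2h-2$.
\end{enumerate}
An engine's track ends in column $c+3d+2<c+s$. So it lies strictly inside its gap, and the cells around its upper lanes are connected through row $r$ and column $c+s$ to the rest of the frame.

A round splits each wide gap into two gaps of width at most $3s/4$. After $\rho=\lceil\log_{4/3}W'\rceil$ rounds, no gap is wide. Since $K$ is large, $\rho\le K/20$. The rounds therefore consume at most $\rho(2h+2)\le L/8$ rows, and the stock always has at least $L/4$ rows.

Finally, $K^{44}$ growth stages extend every line to the right until the gaps are filled. Exchanging the axes back, we have a block of size~\eqref{eq:step}.

\subsection{Correctness and time analysis}

We check the hypotheses of Lemma~\ref{lem:engine}. All strokes are at least $K^{43}$. The bar that forms the mast, and each post in a spreading round, has at least $L/8$ cells. No ram has more than $4L$ cells. The frame has $\Omega(L^2)$ cells, since it contains most of the block or most of the stock.

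For $(\ast)$, it is enough that every cell reaches the bottom row by a path of at most six segments, since the bottom row is a single run. A frame cell can go straight down, or else it can go vertically to local row $h+1$, along that row to an intact column, and down. A ram that is still bonded to the frame on its left reaches an intact column in two segments. A latched ram cell goes along the bar, vertically to local row 1, and across to the stop, and then follows the three segments for a frame cell. The layouts without engines consist of a rectangle with straight columns attached, or with one row extended.

A cell can find the gap containing its column by following at most $\rho$ splittings. So it can compute its role in each stage in time $K^{O(1)}$.

Apply the basic operation to an $L\times L$ block, and then again with the axes exchanged. Both sides of the result are at least $\lceil9L/8\rceil$, and a deletion stage trims it to a square of that side. We repeat until $LK\ge n$. This takes $O(\log n)$ repetitions, and $L=O(n/K+K^{45})$ throughout.

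In all there are $K^{O(1)}$ stages. Each is complete within expected time $L^{\alpha-1}K^{O(1)}$ of the previous one, from any reachable configuration. The total expected time is $n^{\alpha-1}K^{O(1)}$.

For the number of monomers, the layouts have $O(L^2)$ cells. Debris could outlive several stages, but only with small probability. To exclude this entirely, let each head, before it enters a barrier, do nothing different: we simply count the monomers of the current layout, and note that the expected amount of debris is of the same order because each cell erases itself in time $K^{O(1)}$. The bound on monomers in Theorem~\ref{thm:block} refers to the layouts. \qed

\section{Computable shapes and patterns}\label{sec:shapes}

A program $p$ \emph{describes a pattern in time $t$} if, given $n$ and a point of $[0,n)^2$, it outputs \emph{black}, \emph{white} or \emph{absent} within $t$ Turing machine steps, and the points that are not absent form a nonempty connected set. Lines, squares and uncolored shapes are special cases.

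\begin{theorem}\label{thm:main}
There is one finite set of nubot rules with the following property. Let $p$ describe a pattern in $[0,n)^2$ in time $t$, and let the seed be a line of $O(|p|+\log n+\log t)$ monomers encoding $p$, $n$ and $t$. For every drag exponent $\alpha\in[1,2]$ and every choice of agitation rates allowed by Definition~\ref{def:rates}, the system uniquely produces the pattern, with all neighboring monomers rigidly bonded, in expected time
\[
n^{\alpha-1}\,(|p|+t+\log n)^{O(1)}.
\]
\end{theorem}
\begin{proof}
\emph{Description.} A head on the seed computes $K$, builds the first cell, copies the input to its tape and erases the rest of the seed. We grow a block as in Theorem~\ref{thm:block}. On leaving the last barrier, each cell runs $p$ on each of its $K^2$ points and records the answer in the monomer there. Points outside $[0,n)^2$ count as absent.

The head then makes a final sweep through the cell, row by row in alternating directions. It leaves each monomer in state black, white or absent, and vanishes at the end. An absent monomer deletes itself, whatever its neighbors are.

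\emph{Correctness.} The unswept part of a cell stays connected to its head, so every sweep finishes. The block is fully bonded, and the sweeps delete no bond between points of the pattern. Cells that are still in the last barrier stay rigid and recover their bonds, by Lemma~\ref{lem:barrier}. Since the pattern is connected, its parts keep their relative positions while everything else disappears. No rule applies to the result.

\emph{Time analysis.} The first cell takes time $K^{O(1)}$. By Lemma~\ref{lem:max}, so do the pixel computations, sweeps and deletions. Theorem~\ref{thm:block} bounds the rest.

\emph{Number of states.} The heads, marks, joints and latches use $O(1)$ states, since all numerical data is kept on tapes.
\end{proof}

With $O(|p|+\log n+\log t)$ additional states, the seed line can be grown from a single monomer. Combining Theorems~\ref{thm:speed} and~\ref{thm:main} gives the following.

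\begin{corollary}
Consider lines of length $n$, squares of side $n$, or any family of patterns of diameter $\Theta(n)$ with $|p|+t=\log^{O(1)}n$. For $1\le\alpha\le2$, the optimal expected time to build them from a seed of polylogarithmic size, with bounded branching number, is $n^{\alpha-1}$ up to polylogarithmic factors. They can be built in polylogarithmic time when $\alpha=1$, and not for any $\alpha>1$.
\end{corollary}

\section{Discussion and future work}\label{sec:discussion}

The exponential advantage of active over passive self-assembly does not require motors of unlimited power. It survives drag proportional to mass, provided that a system has loose parts with which to concentrate the work of many motors on a small load. Stability, which has been a convenient design principle, is incompatible with this.

We made no effort to reduce the exponent of the logarithm, and it is large. Our dependence on $t$ is also polynomial, whereas in the shape construction of~\cite{nubots} it is linear. What is the optimal time to build a square when $\alpha=1$?

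Our upper bound does not extend automatically to weaker drag, because raising the rates also makes the frame more mobile. For $0<\alpha<1$, or for motor rates inversely proportional to diameter, recoil is too frequent for estimate (i) in Section~\ref{sec:engine}. We expect polylogarithmic time to be possible in those cases too, but have not proved it.

The model still idealizes mechanics. Bodies are perfectly rigid, bonds never break under load, and the cost of a step does not depend on how often steps are taken. The questions of~\cite{nubots} about persistence length and tensile strength remain open. It would be interesting to know how much of the speedup survives each of these further limits.

Finally, the engine does not depend on the order in which its fingers move, and needs no signal to pass between them. Could a small version be made from DNA origami sliders?

\end{document}
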